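# Dispersion and Covering with Arbitrary Edge Lengths: Ladders Are the Only Obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a network, every edge is an interval of points of a given length. The Dispersion problem asks for many points at pairwise distance at least $\delta$. The Covering problem, the decision form of the continuous $p$-center problem, asks for few points whose balls of radius $r$ cover the network. For unit lengths, Hartmann and Marx [STACS 2025] gave tight bounds for both problems on graphs of bounded treewidth. We allow arbitrary rational lengths, written in binary, and classify both problems on every minor-closed graph class.

1. Both problems are NP-complete on ladders, and hence on outerplanar and on series-parallel networks.
2. On every minor-closed class that omits a ladder, both can be solved in quasi-polynomial time. The running time is $n^{O(\log^{h-1}n)}$, up to a polynomial in the input length, if $h$ stages of deleting a bounded number of vertices from every block leave a forest.
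3. Assuming the Satisfiability Hypothesis, the exponent $h-1$ is optimal for every $h\ge2$. Already for $h=2$, there is no polynomial-time algorithm unless FPT = W[1].

The results hold for both problems because of an identity of Gallai type: the covering number of a network and the dispersion number of a complementary network on the same graph have an explicit sum.

## 1 Introduction

A *network* $N=(G,\ell)$ is a graph $G$ in which each edge $e$ is an interval of length $\ell_e>0$. Its *points* are the vertices and the interior points of the edges, with the shortest-path metric $d$. A set of points is *$\delta$-dispersed* if any two of them have distance at least $\delta$. It is an *$r$-cover* if every point of $N$ is within distance $r$ of it. We write $\mathrm{disp}_\delta(N)$ for the maximum size of a $\delta$-dispersed set and $\mathrm{cover}_r(N)$ for the minimum size of an $r$-cover.

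The problem Dispersion asks whether $\mathrm{disp}_\delta(N)\ge k$, and Covering asks whether $\mathrm{cover}_r(N)\le k$. All numbers are rational and given in binary. Throughout, $n$ is the number of vertices and $L$ is the input length. The optimization versions are the continuous $p$-dispersion and $p$-center problems of location theory [3, 16, 19, 21]. In this paper we ask which graphs make these problems hard.

### 1.1 Earlier Work

**Unit lengths.** When all edges have length $1$, the polynomial and the NP-hard distances are known [7, 10, 11], and bounded treewidth makes both problems tractable. Hartmann and Marx [12] showed that every fixed rational distance admits a $c^t n^{O(1)}$ time algorithm on treewidth $t$, and they gave matching conditional lower bounds for the base $c$. They also exhibited an irrational distance for which the problems are W[1]-hard in $t$. An $n^{O(t)}$ time algorithm still exists in that case, by rounding the distance [10, 21].

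**Arbitrary lengths.** The classical algorithms allow arbitrary lengths, but need graphs close to trees. Both problems are polynomial on trees [3, 16], and efficient algorithms for center problems extend to cacti [1, 5]. Gurevich, Stockmeyer and Vishkin [8] studied covering on graphs whose blocks are trees with few additional edges. If only vertices may be selected and only vertices need to be covered, bounded treewidth suffices for arbitrary lengths [6].

For the continuous problems, subdividing into unit edges and applying [12] gives only pseudo-polynomial time. To our knowledge, their complexity was unknown even on outerplanar networks.

### 1.2 Results

The *ladder* $L_k$ is the $2\times k$ grid. We show that the boundary of NP-hardness is determined by ladders, and not by treewidth.

**Theorem 1.1.** *Let $\mathcal C$ be a minor-closed class of graphs, and restrict Dispersion and Covering to networks whose graph is in $\mathcal C$.*

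- *If $\mathcal C$ contains all ladders, both problems are NP-complete.*
- *Otherwise, both can be solved in time $n^{O(\log^c n)}L^{O(1)}$ for a constant $c=c(\mathcal C)$.*

**Ladders.** The hardness needs neither very short nor very long edges. It does need lengths of high precision, as the pseudo-polynomial algorithm shows.

**Theorem 1.2** (Section 4). *Dispersion and Covering are NP-hard on ladders, even if $\delta=2r=1$ and all lengths lie in $[1,2]$.*

**Ladder-free graphs.** Fix $f\ge1$ and let $\mathcal D_{f,0}$ be the class of forests. For $h\ge1$, a graph is in $\mathcal D_{f,h}$ if each of its blocks $B$ has a set $Z$ of at most $f$ vertices with $B-Z\in\mathcal D_{f,h-1}$. This is a variant of the block elimination distance of [4]. By a theorem of Huynh, Joret, Micek, Seweryn and Wollan [14], every minor-closed class that omits a ladder lies in some $\mathcal D_{f,h}$.

**Theorem 1.3** (Section 5). *For fixed $f,h\ge1$, Dispersion and Covering on $\mathcal D_{f,h}$ can be solved in time $n^{O(\log^{h-1}n)}L^{O(1)}$.*

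For $h=1$ this is polynomial. That case consists of the graphs whose blocks have bounded feedback vertex number, and it includes trees, cacti and the graphs of [8].

**Optimality.** The quasi-polynomial bound cannot be avoided in general. Our lower bound uses the Satisfiability Hypothesis (SH) of Stearns and Hunt [20]. SH remains open after the recent refutation of the Exponential Time Hypothesis [17].

**Theorem 1.4** (Section 6). *Let $h\ge2$ and $0<\varepsilon<1$. Assuming SH, neither problem can be solved on $\mathcal D_{2,h}$ in time $n^{O(\log^{h-1-\varepsilon}n)}L^{O(1)}$. Unless FPT = W[1], neither can be solved on $\mathcal D_{2,2}$ in polynomial time.*

Thus the two problems have infinitely many distinct quasi-polynomial complexities on minor-closed classes, assuming SH. We do not determine which ladder-free classes admit polynomial time.

**Duality.** Dispersion and covering have so far been treated by parallel but separate arguments, as in [12]. The next identity lets us prove each result only once.

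**Theorem 1.5** (Section 3). *Let $N=(G,\ell)$ and $N'=(G,\ell')$. Suppose that every edge $e$ satisfies $\ell'_e\ge\delta$ and $\ell_e+\ell'_e=K_e\delta$ for an integer $K_e$. Then*
$$\mathrm{cover}_{\delta/2}(N)+\mathrm{disp}_\delta(N')=\sum_e K_e+|V(G)|-|E(G)|.$$

**Methods.** At a cut vertex, one side of a network can be summarized by a count and a single distance. This is the idea behind the greedy algorithms for trees [3]. Deleting a vertex from a block introduces a parameter with exponentially many values, and the objective is not monotone in it. We therefore evaluate the tree of blocks in logarithmically many rounds of parallel comparisons, balancing it as Brent [2] balances formulas, and we enumerate all possible outcomes.

Simulating a parallel algorithm on an unknown parameter is Megiddo's idea [15]. The connection between few rounds and quasi-polynomially many breakpoints is familiar from parametric shortest paths [9, 18]. Our hardness proofs fold an interval repeatedly, in the spirit of ruler folding [13] and of iterated tent maps [22].

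### 1.3 Organization of this Work

Section 2 contains preliminaries and Section 3 proves the duality. Sections 4 and 5 give the hardness on ladders and the algorithm, which together yield Theorem 1.1. Section 6 proves the matching lower bound.

## 2 Preliminaries

**Networks.** Graphs are finite and simple, and networks have no isolated vertices. A *position* on an edge is measured along the edge from a fixed end. Points in different components have distance $\infty$. We write $\{x\}=x-\lfloor x\rfloor$, and $\equiv$ denotes congruence modulo $1$. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise.

**Blocks and ladders.** A *block* is a maximal connected subgraph without a cut vertex. We use the following result [14, Theorem 1]. For every $k$ there is a $c$ such that every graph without an $L_k$ minor has a coloring with $c$ colors in which every 2-connected subgraph has a color that occurs exactly once.

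**Lemma 2.1.** *The class $\mathcal D_{f,h}$ is closed under taking minors, subdividing edges and attaching pendant edges. A minor-closed class omits a ladder if and only if it is contained in some $\mathcal D_{f,h}$.*

*Proof.* We prove the first claim by induction on $h$. Apply one operation to $G\in\mathcal D_{f,h}$. Each block $B'$ of the result that contains a cycle stems from a block $B$ of $G$, with deletion set $Z$. Let $Z'$ consist of the vertices of $B'$ that stem from $Z$. Up to isolated vertices, $B'-Z'$ arises from $B-Z$ by the listed operations, so it lies in $\mathcal D_{f,h-1}$.

Given a coloring as above, delete a uniquely colored vertex from each 2-connected block. The rest of that block uses at most $c-1$ colors, so by induction the graph is in $\mathcal D_{1,c}$. Conversely, deleting $f$ vertices from $L_k$ leaves a ladder with at least $(k-f)/(f+1)$ rungs. Hence $\mathcal D_{f,h}$ omits all long ladders. ∎

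**The Satisfiability Hypothesis.** We use SH in the following equivalent form [17]: for no $\varepsilon>0$ can 3-SAT with $\nu$ variables be solved in time $2^{O(\nu^{1-\varepsilon})}$.

## 3 Dispersed and Covering Sets

This section expresses both optima by the same data. We scale so that $\delta=1$ and $r=\frac12$.

A *shift* $z$ chooses, for every vertex $v$, a number $a_v\in[0,\frac12]$ and one incident edge, called *special* at $v$. For an edge $e$ at $v$, let $z(v,e)=-a_v$ if $e$ is special at $v$, and $z(v,e)=a_v$ otherwise. The *shifted length* of $e=uv$ is
$$\ell^z_e=\ell_e-z(u,e)-z(v,e).$$
Intuitively, $\frac12-a_v$ is the distance from $v$ to the nearest selected point, and the special edge leads to that point. Similar bookkeeping underlies the translation lemmas of [10, 11].

**Lemma 3.1.** *If all lengths are at least $1$, then $\mathrm{disp}_1(N)=\max_z\sum_e\lfloor\ell^z_e\rfloor$.*

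*Proof.* ($\ge$) Given $z$, place $\lfloor\ell^z_e\rfloor\ge0$ points on $e=uv$ with spacing $1$, the first at distance $\frac12+z(u,e)$ from $u$. The last has distance at least $\frac12+z(v,e)$ from $v$. A path between two placed points stays in one edge, or contains a whole edge, or passes from an edge $e$ to another edge $e'$ at a vertex $v$. In the last case its length is at least $1+z(v,e)+z(v,e')\ge1$. In the other cases it is also at least $1$.

($\le$) Given a $1$-dispersed set $S$, let $a_v=\max(0,\frac12-d(v,S))$. If $a_v>0$, the nearest point $p$ lies on an edge at $v$, and we make such an edge special. All other points then have distance at least $\frac12+a_v$ from $v$. If $a_v=0$, the special edge is arbitrary.

Assign each point of $S$ to the edge containing it, where a selected vertex is assigned to its special edge. The points assigned to $e$ have distance at least $\frac12+z(v,e)$ from each end $v$ of $e$. So there are at most $\lfloor\ell^z_e\rfloor$ of them. ∎

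**Lemma 3.2.** *For arbitrary lengths, $\mathrm{cover}_{1/2}(N)=\min_z\sum_e\lceil\ell^z_e\rceil$.*

*Proof.* ($\le$) Given $z$, let $k_e=\lceil\ell^z_e\rceil$, which is nonnegative. Identify $e=uv$ with $[0,\ell_e]\subseteq\mathbb R$, where $u=0$. If $k_e\ge1$, cover the interval $I_e=[z(u,e),\ell_e-z(v,e)]$ by $k_e$ intervals of length $1$. Take their midpoints, and move any midpoint outside $[0,\ell_e]$ to the nearer end of the edge. The resulting points cover $I_e\cap[0,\ell_e]$. Let $S$ be the set of all these points.

We show $d(v,S)\le\frac12-a_v$ for all $v$, by induction in order of decreasing $a_v$. Let $e=vw$ be special at $v$. If $k_e\ge1$, then $I_e$ extends by $a_v$ beyond $v$, and the midpoint covering that end of $I_e$ yields the bound. If $k_e=0$, then $\ell_e+a_v\le z(w,e)\le a_w$. By induction, $d(v,S)\le\ell_e+\frac12-a_w\le\frac12-a_v$.

So all points within distance $a_v$ of a vertex $v$ are covered. Every other point lies in the interior of some $I_e$ and is covered too.

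($\ge$) Given a $\frac12$-cover $S$, let $g(q)=d(q,S)$ and $a_v=\frac12-g(v)$. Along an edge $e=uv$, the function $g$ has slopes $\pm1$ and values in $[0,\frac12]$. Its interior local minima are the $k^\circ_e$ points of $S$ inside $e$.

Let $\epsilon_u=1$ if $g$ decreases when leaving $u$ along $e$, and $\epsilon_u=-1$ otherwise. Define $\epsilon_v$ likewise. There are $k^\circ_e-(\epsilon_u+\epsilon_v)/2$ interior local maxima, each of height at most $\frac12$. As $\ell_e$ is the total variation of $g$ on $e$,
$$\ell_e\le k^\circ_e-\tfrac{\epsilon_u+\epsilon_v}2+\epsilon_ug(u)+\epsilon_vg(v)=k^\circ_e-\epsilon_ua_u-\epsilon_va_v.$$

For $v\notin S$, make an edge special along which $g$ decreases. Then $-\epsilon_va_v\le z(v,e)$ for every edge $e$ at $v$. For $v\in S$, make any edge special and assign $v$ to it. Then $-\epsilon_va_v$ equals $z(v,e)+1$ on that edge and $z(v,e)$ on the others. Hence $\ell^z_e$ is at most the number of points inside $e$ or assigned to $e$. These numbers are integers and sum to $|S|$. ∎

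*Proof of Theorem 1.5.* Scale to $\delta=1$. Map a shift $z$ to the shift $z'$ with the same special edges and $a'_v=\frac12-a_v$. This map is a bijection, and
$$z'(v,e)=\tfrac12-z(v,e)-[e\text{ is special at }v].$$
If $e$ is special at $s_e$ of its ends, then $(\ell')^{z'}_e=K_e-1+s_e-\ell^z_e$. Therefore
$$\big\lfloor(\ell')^{z'}_e\big\rfloor+\big\lceil\ell^z_e\big\rceil=K_e-1+s_e.$$
Sum over the edges, use $\sum_es_e=|V(G)|$, and apply Lemmas 3.1 and 3.2. ∎

We can always choose $K_e$ so that $\ell'_e\in[\delta,2\delta)$. Conversely, if $\ell'_e\in[\delta,2\delta)$, then $K_e=3$ gives $\ell_e\in(\delta,2\delta]$.

**Corollary 3.3.** *Covering reduces to Dispersion in polynomial time without changing the graph. Likewise, Dispersion with $\delta=1$ and lengths in $[1,2)$ reduces to Covering with $r=\frac12$ and lengths in $(1,2]$.*

From now on we consider only Dispersion. All our hard instances have $\delta=1$ and lengths in $[1,2)$.

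## 4 Dispersion on Ladders

This section proves Theorem 1.2. The idea is that a tight solution carries a number $u$ along one rail of the ladder and the number $\frac12-u$ along the other. At a rung it may negate both.

*Proof of Theorem 1.2.* We reduce from Partition: given positive numbers $c_1,\dots,c_t$ with $t\ge2$, are there signs $\epsilon_j$ with $\sum_j\epsilon_jc_j=0$? Scale so that $\sum_jc_j=\frac14$.

*Construction:* Let $m=2t-2$, and put
$$\lambda_0=c_1,\qquad\lambda_{2j-1}=\tfrac12,\qquad\lambda_{2j}=\tfrac12+c_{j+1}\qquad(1\le j<t).$$
Take a ladder with columns $-1,0,\dots,m+2$, top vertices $p_i$ and bottom vertices $q_i$. All lengths lie in $[1,2)$, so it suffices to give them modulo $1$.

- The edge $p_ip_{i+1}$ has length $\equiv\lambda_i$ for $0\le i\le m$.
- The edge $q_iq_{i+1}$ has length $\equiv-\lambda_i$ for $0<i<m$, and length $\equiv\frac12-\lambda_i$ for $i\in\{0,m\}$.
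- The rungs in columns $1,\dots,m$ have length $\frac32$.
- All other edges have length $1$.

We set the budget to the integer $k=\sum_e\ell_e-m/2$.

Every shift satisfies $\sum_e\lfloor\ell^z_e\rfloor=\sum_e\ell_e-W(z)$, where
$$W(z)=\sum_v(\deg v-2)\,a_v+\sum_e\{\ell^z_e\}.$$
All summands of $W$ are nonnegative. Consider the rung $e$ in a column $1\le i\le m$, and let $s=z(p_i,e)+z(q_i,e)$. This rung and its two ends contribute at least $|s|+\{\frac12-s\}\ge\frac12$. So $W(z)\ge m/2$. By Lemma 3.1, we have a yes-instance of Dispersion if and only if some shift has $W(z)=m/2$.

($\Leftarrow$) Suppose $W(z)=m/2$. Then $a_{p_0}=a_{p_{m+1}}=0$, and every edge of the top rail has integral shifted length. Let $u_i=z(p_i,p_{i-1}p_i)$. Since $z(p_i,p_ip_{i+1})=\pm u_i$, we get $u_{i+1}\equiv\lambda_i\pm u_i$ for $0\le i\le m$.

As $u_0=u_{m+1}=0$, some signed sum of $\lambda_0,\dots,\lambda_m$ is an integer. This sum contains an even number of summands $\pm\frac12$, so some signed sum of the $c_j$ is an integer. Its absolute value is at most $\frac14$, so it is $0$.

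($\Rightarrow$) Given the signs, let $x_j=\epsilon_j\sum_{i\le j}\epsilon_ic_i$. Then $x_1=c_1$, $x_t=0$, $|x_j|\le\frac14$, and $x_{j+1}=c_{j+1}+\epsilon_j\epsilon_{j+1}x_j$. For each $j<t$ with $\epsilon_j\ne\epsilon_{j+1}$ we declare one column *reflecting*: column $2j-1$ if $x_j\ge0$, and column $2j$ otherwise.

Define $u_i\in(-\frac12,\frac12]$ by $u_0=0$ and
$$u_{i+1}\equiv\begin{cases}\lambda_i-u_i&\text{if column $i$ is reflecting,}\\ \lambda_i+u_i&\text{otherwise.}\end{cases}$$
By induction $u_{2j-1}=x_j$, and in particular $u_{m+1}=0$. Every reflecting column has $u_i\ge0$, because $u_{2j}=\frac12+x_j$ when column $2j$ is reflecting.

For $1\le i\le m$, let $v_i=\frac12-u_i$ if $u_i\ge0$, and $v_i=-\frac12-u_i$ otherwise. Then $v_i\equiv\frac12-u_i$ and $|u_i|+|v_i|=\frac12$. Set $a_{p_i}=|u_i|$ and $a_{q_i}=|v_i|$, and set $a=0$ in the four remaining columns.

In a reflecting column, make the rung special at both ends. Then $z$ equals $u_i$ on both rail edges at $p_i$, and $v_i$ on both rail edges at $q_i$. In any other column $1\le i\le m$, make rail edges special so that $z$ equals $u_i$ to the left of $p_i$ and $-u_i$ to its right. Do the same with $v_i$ at $q_i$.

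The recurrence for $u_i$ says that the top edges have integral shifted length. Substituting $v_i\equiv\frac12-u_i$ gives the same for the bottom edges. The rungs in columns $1,\dots,m$ have shifted length $\frac32\pm\frac12$, and the remaining edges have shifted length $1$. Hence $W(z)=\sum_{i=1}^m(|u_i|+|v_i|)=m/2$.

The statement for Covering follows from Corollary 3.3. ∎

## 5 Dispersion on Ladder-Free Graphs

This section proves Theorem 1.3.

### 5.1 Signatures

A *restricted network* comes with a closed set of *allowed* points. A *solution* is a $\delta$-dispersed set of allowed points, and $\mathrm{val}$ denotes the maximum size of a solution. The *signature* at a vertex $v$ is the lexicographically largest pair
$$(k,y)=\big(|S|,\ \min(\delta,d(v,S))\big)$$
over all solutions $S$. We call $k$ the *count* and $y$ the *clearance*. In a union of restricted networks, a point is allowed if it is allowed in one of them.

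**Lemma 5.1.** *Let $A$ and $B$ share exactly one vertex $v$, and let their signatures at $v$ be $(k_A,y_A)$ and $(k_B,y_B)$. Then*
$$\mathrm{val}(A\cup B)=k_A+k_B-[y_A+y_B<\delta].$$

*Proof.* Every solution splits into a solution of $A$ and a solution of $B$. If its size is $k_A+k_B$, both parts are maximum. Their distances to $v$ sum to at least $\delta$, so $y_A+y_B\ge\delta$. This gives the upper bound.

For the lower bound, take solutions that attain the two signatures. If $y_A+y_B\ge\delta$, their union is a solution. Otherwise, assume $y_A\le y_B$ and delete the point of the first solution that is nearest to $v$. Its remaining points have distance at least $\delta-y_A$ from $v$. The points of the second solution have distance at least $y_A$ from $v$. So the rest is a solution. ∎

A *pendant of length $y\in[0,\delta]$* at $v$ is a new path attached at $v$ on which only the point at distance $y$ from $v$ is allowed. Its signature at $v$ is $(1,y)$. Lemma 5.1 gives three rules.

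- **(S1)** If the signature at $v$ is $(k,y)$, then attaching a pendant of length $t$ at $v$ yields the value $k+[y+t\ge\delta]$. These values determine the signature.
- **(S2)** In Lemma 5.1 we may replace $A$ by a pendant of length $y_A$. At every vertex of $B$, this lowers the count by $k_A-1$ and preserves the clearance. (Apply the lemma with the test pendant of (S1) included in $B$.)
- **(S3)** The signature of $A\cup B$ at $v$ is $(k_A+k_B,\min(y_A,y_B))$ if $y_A+y_B\ge\delta$, and $(k_A+k_B-1,\max(y_A,y_B))$ otherwise. (Replace both sides by pendants.)

### 5.2 Parametric Instances

**Lemma 5.2.** *In polynomial time, and only subdividing the graph, an instance of Dispersion can be transformed into an equivalent one with $O(|E|)$ edges such that: $\delta$ is an even integer, all lengths are integers of value at most $\delta/2$, and some maximum $\delta$-dispersed set uses only integer positions.*

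*Proof.* Let $e=uv$ have length at least $3\delta$, and fix a $\delta$-dispersed set $S_0$ disjoint from the closed edge $e$. Let $d'$ be the metric after deleting $e$. Put
$$\alpha=\max(0,\delta-d'(u,S_0)),\qquad\beta=\max(0,\delta-d'(v,S_0)).$$
Suppose we add at least two points on $e$, with gaps of at least $\delta$. Let the first have distance $x$ from $u$ and the last distance $x'$ from $v$. The result is dispersed exactly if $x\ge\alpha$, $x'\ge\beta$ and $x+x'\ge\delta-d'(u,v)$.

So $\lfloor(\ell_e-\mu)/\delta\rfloor+1\ge2$ points can be added, where $\mu=\max(\alpha+\beta,\delta-d'(u,v))\le2\delta$. Neither $\mu$ nor the possible sets $S_0$ depend on $\ell_e$. Hence we may shorten each edge by a multiple $j\delta$ until it is shorter than $4\delta$, and decrease $k$ by $j$.

Next, scale so that $\delta$ and all lengths are integers. For unit lengths and integral $\delta$, some maximum $\delta$-dispersed set has only half-integral positions [7]. This applies to our network, viewed as a subdivision into unit edges. Multiply everything by $2$, and subdivide the edges at the multiples of $\delta/2$. ∎

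The lemma also shows that Dispersion is in NP. By Corollary 3.3, so is Covering.

From now on, running times count additions, comparisons and halvings of integers. The numbers $f$, $h$ and the number $D$ of parameters below are constants.

Let $\theta$ range over $\Omega=\{0,\dots,\delta\}^D$.

- A *term* is a function $c$ or $\pm\theta_i+c$ with $c\in\mathbb Z$.
- An *atom* is an inequality $\sigma\ge\tau$ between terms. The negation of an atom is again an atom.
- A *cell* is a subset of $\Omega$ defined by a conjunction of atoms.
- A *chart* for a function $g$ on $\Omega$ is a partition of $\Omega$ into cells on which $g$ is constant, listed with the values of $g$.

Every atom compares one of $O(D^2)$ linear forms with a constant. So every cell can be described by $O(1)$ atoms.

A *parametric instance* $I$ is a network with integer lengths at most $\delta/2$, together with a list of *forbidden intervals*. Each consists of an edge $e$ and terms $\sigma,\tau$, and forbids the positions on $e$ from $\sigma(\theta)$ to $\tau(\theta)$. A point is allowed if it has an integer position that is not forbidden, on at least one edge containing it.

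The *size* $s$ of $I$ is the number of edges plus the number of forbidden intervals. A *chart for $I$* is a chart for its value $\mathrm{val}_I(\theta)$. A pendant whose length is a term can be built from two edges and four forbidden intervals.

We consider procedures that do not know $\theta$. In one *round*, such a procedure chooses a list of atoms and learns their truth values.

**Lemma 5.3.**

*(a) Suppose a procedure determines $g(\theta)$ in time $T$, using $R\ge1$ rounds of at most $Q$ atoms each. Then a chart for $g$ can be computed in time $(Q+2)^{O(R)}T$.*

*(b) Given a chart with $M$ cells for $g(\theta,x)$, one can list $M^{O(1)}$ atoms in $\theta$ whose truth values determine $\max_xg(\theta,x)$ and a term whose value at $\theta$ is the least maximizer $x$. All of this takes time $M^{O(1)}$.*

*Proof.* (b) An atom that depends on $x$ can be written as $x\ge\tau$ or $x\le\tau$ for a term $\tau$ in $\theta$. For example, $2x\ge c$ becomes $x\ge\lceil c/2\rceil$. We include the bounds $0\le x\le\delta$. A cell contains a point $(\theta,x)$ exactly if its atoms without $x$ hold and each of its lower bounds is at most each of its upper bounds. The least such $x$ is the largest lower bound. It therefore suffices to list all atoms without $x$ and all comparisons between bounds.

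(a) The answers in a round are determined by where the values of the $O(D^2)$ linear forms lie among at most $Q$ constants. So a round has $(Q+2)^{O(1)}$ possible outcomes, and each defines a cell. Follow all sequences of outcomes whose cells have a nonempty intersection. Emptiness is tested by eliminating the $D$ variables as in (b). The complete sequences form a chart. ∎

### 5.3 Forests and Vertex Deletion

**Lemma 5.4.** *A chart for a parametric instance on a forest can be computed in time $s^{O(1)}$.*

*Proof.* Root each tree and compute signatures bottom-up. A single vertex starts with $(0,\delta)$, and branches are joined by (S3).

Suppose that the signature at the lower end of an edge $e$ is $(k,y)$. Measure positions on $e$ from that end, and let $q$ be the least allowed position with $q\ge\delta-y$. The edge holds at most one point. By (S2), the signature at its upper end is $(k+1,\ell_e-q)$ if $q$ exists, and $(k,\min(\delta,y+\ell_e))$ otherwise.

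The position $q$ is $0$, or $\delta-y$, or next to an end of a forbidden interval. So every clearance that occurs arises from one of $O(s)$ initial terms by adding the length of a path and subtracting $j\delta$, where $0\le j\le s$. All comparisons that this procedure might make therefore belong to a list of $s^{O(1)}$ atoms that is known in advance. Ask all of them in one round and apply Lemma 5.3(a). ∎

To *split* a vertex $w$ means to replace it by a separate leaf on each incident edge. Let $N^w$ denote the resulting network.

**Lemma 5.5.** *Let $I$ be a parametric instance of size $s$ on $N$, and let $w$ be a vertex. A chart for $I$ can be computed from charts for $O(s)$ instances on $N^w$, each of size $O(s)$ and with at most $D+1$ parameters. The time is polynomial in $s$ and in the sizes of these charts.*

*Proof.* Call a point *near* if its distance to $w$ is less than $\delta/2$. A set without near points is dispersed in $N$ if and only if it is dispersed in $N^w$. If $p$ is near, then no point at distance at least $\delta$ from $p$ is near.

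Let $I_0$ be the instance on $N^w$ in which we additionally forbid all near points. For an edge $e$ and a new parameter $x$, let $p$ be the point at position $x$ on $e$. Let $I_e$ be the instance on $N^w$ in which we additionally forbid all points at distance less than $\delta$ from $p$, measured in $N$. This forbids all of $e$. On any other edge it adds four forbidden intervals, one for each choice of an end of $e$ and an end of that edge. Their endpoints are terms in $x$.

Let $g_e(\theta,x)=1+\mathrm{val}_{I_e}(\theta,x)$ if $x$ is an allowed position on $e$ and $p$ is near. Otherwise let $g_e(\theta,x)=0$. By the first paragraph,
$$\mathrm{val}_I(\theta)=\max\Big(\mathrm{val}_{I_0}(\theta),\ \max_e\max_xg_e(\theta,x)\Big).$$
One round determines $g_e$: ask the atoms of the chart for $I_e$ and $O(s)$ further atoms. Lemma 5.3(a) gives a chart for $g_e$. By Lemma 5.3(b), one round then determines $\mathrm{val}_I(\theta)$. Apply Lemma 5.3(a) once more. ∎

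### 5.4 Trees of Blocks

The following lemma is the core of the algorithm. Processing the blocks one after another could take linearly many rounds, for which Lemma 5.3(a) would give an exponential bound.

**Lemma 5.6.** *Let $I$ be a parametric instance of size $s$. Suppose that a chart can be computed in time $M$ for every instance that consists of a block of $I$ and $O(s)$ pendants, whose lengths are terms in $D+2$ parameters. Then a procedure determines $\mathrm{val}_I(\theta)$ in $O(\log s)$ rounds and time $(sM)^{O(1)}$.*

*Proof.* Components are handled in parallel, so let the network be connected. Attach a new edge on which all positions are forbidden, and root the network at its new end. (This edge is a block for which Lemma 5.4 supplies the charts.) The blocks now form a rooted tree. Let $r_B$ be the vertex of the block $B$ that is closest to the root.

A *subtree* $N_B$ is the union of $B$ and its descendants. For a block $C$ in $N_B$, the *context* $N_{B,C}$ is the union of the blocks of $N_B$ that are not in $N_C$. Its *transfer function* maps $y\in\{0,\dots,\delta\}$ to the signature at $r_B$ of the context with a pendant of length $y$ at $r_C$. For $C=B$ this function is $y\mapsto(1,y)$.

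Lengthening the pendant preserves solutions and does not decrease their clearance. Deleting the pendant's point loses at most one point. Hence every transfer function has the following property.

> $(*)$ It is lexicographically nondecreasing, and its count takes at most two values. So $\{0,\dots,\delta\}$ splits into at most two intervals on which its clearance is nondecreasing.

The procedure stores the signature of a subtree as an integer and a term in $\theta$. It stores a transfer function as a *table*. A table partitions $\{0,\dots,\delta\}$ into nonempty intervals whose endpoints are terms in $\theta$. For each interval it lists the count, and the clearance as a term in $(\theta,y)$. These descriptions only need to be correct for the actual $\theta$.

We will use the following step repeatedly. Given a list of atoms in $(\theta,y)$, each is either independent of $y$ or compares $y$ with a term in $\theta$. In one round we evaluate the former and sort the resulting breakpoints by asking all pairwise comparisons. This partitions $\{0,\dots,\delta\}$ into intervals on which all the listed atoms have known truth values.

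Each of the next three operations takes $O(1)$ rounds.

*Processing a block.* Suppose the signatures of the subtrees of all children of $B$ are known, except for one child $C$. By (S2), replace these subtrees by pendants. Add a pendant of length $y$ at $r_C$ and a pendant of length $t$ at $r_B$, and compute a chart in the parameters $(\theta,y,t)$.

By (S1), the maximum over $t$ and the least maximizer give the signature at $r_B$. Lemma 5.3(b) and the step above thus yield a table for $N_{B,C}$ with $M^{O(1)}$ intervals. If all children are known, we omit $y$ and obtain the signature of $N_B$.

*Evaluating a table.* Given the signature $(k,y)$ of $N_C$ and a table for $N_{B,C}$, locate $y$ in the table and add $k-1$ to the count. By (S2), this is the signature of $N_B$.

*Composing two tables.* Suppose a lower context has a table with $m_1$ intervals, and the context directly above it has a table with $m_2$ intervals. If the lower one maps $y$ to $(k_1,y_1)$ and the upper one maps $y_1$ to $(k_2,y_2)$, then their union maps $y$ to $(k_1+k_2-1,y_2)$.

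Apply the step above to the breakpoints of the lower table, and to all comparisons between one of its clearance terms and a breakpoint of the upper table. On each resulting interval we know which entry of each table applies, and we substitute one term into the other. Then merge adjacent intervals that use the same pair of entries. By $(*)$, the upper entry changes at most $2m_2-1$ times as $y$ increases. So the new table has at most $m_1+2m_2$ intervals.

It remains to schedule these operations. We recurse on subtrees and contexts, and we run recursive calls in parallel.

- Consider a subtree $N_B$ with $b$ blocks. Let $C$ be a lowest block such that $N_C$ has more than $b/2$ blocks. Recurse on $N_{B,C}$ and on the subtrees of the children of $C$. Each has at most $b/2$ blocks. Then process $C$ and evaluate the table.
- Consider a context $N_{B,C}$ with $b\ge1$ blocks. Let $B=B_1,\dots,B_{j+1}=C$ be the path of blocks from $B$ to $C$. Choose $i$ maximal such that $N_{B,B_i}$ has at most $b/2$ blocks. Then $i\le j$, and $N_{B_{i+1},C}$ has fewer than $b/2$ blocks. Recurse on these two contexts and on the subtrees of the children of $B_i$ other than $B_{i+1}$. Then process $B_i$ and compose the three tables.

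The number of blocks halves at least every second level. So the recursion has depth $O(\log s)$, and we use $O(\log s)$ rounds. There are $O(s)$ calls. Composing three tables gives a table at most five times as long as the longest of them. Hence all tables have $5^{O(\log s)}M^{O(1)}=(sM)^{O(1)}$ intervals, and the time bound follows. ∎

*Proof of Theorem 1.3.* We show by induction on $h$ that, for every constant $D$, a chart for a parametric instance on a graph in $\mathcal D_{f,h}$ can be computed in time $s^{O(\log^hs)}$. The case $h=0$ is Lemma 5.4.

Let $h\ge1$, and consider a block $B$ with pendants attached. By exhaustive recursive search, find in polynomial time a set $Z$ of at most $f$ vertices with $B-Z\in\mathcal D_{f,h-1}$. Splitting all vertices of $Z$ leaves $B-Z$ with trees attached, together with some tree components. This graph is in $\mathcal D_{f,h-1}$.

By induction and at most $f$ applications of Lemma 5.5, the hypothesis of Lemma 5.6 holds with $M=s^{O(\log^{h-1}s)}$. Lemma 5.6 and Lemma 5.3(a) now give a chart in time $(sM)^{O(\log s)}=s^{O(\log^hs)}$. This completes the induction.

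For the actual input, apply Lemma 5.2. By Lemma 2.1 the graph stays in $\mathcal D_{f,h}$. We obtain an instance of size $O(n^2)$ with $D=0$. Here every atom compares two constants, so we run the procedure of Lemma 5.6 directly and do not need the last application of Lemma 5.3(a). This takes $n^{O(\log^{h-1}n)}$ operations. Each operation adds $O(1)$ bits to the longest number, so the bit complexity is as claimed. Covering follows from Corollary 3.3. ∎

Theorem 1.1 follows from Theorems 1.2 and 1.3, Lemma 2.1, and the membership in NP noted above.

**Remark.** The same bounds hold for finding the optimal $r$ or $\delta$ for a given number of points. Binary search suffices, because a finite optimum is a rational with polynomially many bits. For Covering this follows from a theorem of Tamir [21]. For Dispersion, fix the number of points on each edge. The best $\delta$ is then the optimum of a linear program in the positions of the first and last point of each edge.

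## 6 Lower Bound for Ladder-Free Graphs

This section proves Theorem 1.4, with $\delta=1$. A single position in the network will encode a whole truth assignment. We first decode this position by expressions in minima and maxima, and then turn the expressions into networks.

### 6.1 Expressions

*Expressions* are built from two variables $u,v$ by the operations
$$F+c\ \ (c\in\mathbb Q),\qquad\min(F,F'),\qquad\max(F,F'),\qquad F\circ(E_1,E_2).$$
The *composition* $F\circ(E_1,E_2)$ has the value $F(E_1(u,v),E_2(u,v))$. Every expression is nondecreasing in both variables.

The size $|F|$ is the number of symbols. In particular, a composition contains $E_1$ and $E_2$ only once each. The *weight* $\|F\|$ is the sum of the absolute values of all constants that occur.

The *nesting depth* of a variable is $0$, and the first three operations take the maximum over their arguments. For compositions,
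$$\mathrm{nest}(F\circ(E_1,E_2))=\max(\mathrm{nest}(F)+1,\ \mathrm{nest}(E_1),\ \mathrm{nest}(E_2)).$$

**Lemma 6.1.** *Let $\varphi$ be a CNF formula with $\nu\le K_1\cdots K_h$ variables, where the $K_i$ are positive integers. One can construct an expression $F$ of size $2^{O(K_1+\dots+K_h)}|\varphi|$ and nesting depth at most $h-1$, with integer constants of absolute value at most $2^\nu$, such that:*

- *If $\varphi$ is unsatisfiable, then $F(x,-x)\le0$ for all real $x$.*
- *If $\varphi$ is satisfiable, then $F(x,-x)\ge1$ for some $x$ with $|x|\le2^\nu$. In this evaluation, every occurrence of a variable has absolute value at most $2^\nu$.*

*The construction takes time polynomial in $\nu$ and the size bound.*

*Proof.* Let $s_1=x$ and $s_{j+1}=|s_j|-2^{\nu-j}$ for $j<\nu$. The *fold*
$$(u,v)\mapsto\big(\max(u,v)-2^{\nu-j},\ \min(u,v)+2^{\nu-j}\big)$$
maps $(s_j,-s_j)$ to $(s_{j+1},-s_{j+1})$.

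We claim that any run of at most $K_1\cdots K_i$ consecutive folds is computed by a pair of expressions of size $2^{O(K_1+\dots+K_i)}$ and nesting depth at most $i-1$. For $i=1$, substitute the folds into each other textually. Each fold doubles the size, up to an additive constant.

For $i+1$, cut the run into at most $K_{i+1}$ runs of length at most $K_1\cdots K_i$. Start with $(E_1,E_2)=(u,v)$. For each of these runs in turn, take its pair $(P_1,P_2)$ and replace $(E_1,E_2)$ by
$$\big(P_1\circ(E_1,E_2),\ P_2\circ(E_1,E_2)\big).$$
Each step doubles the size and adds at most $\max(|P_1|,|P_2|)+O(1)$. The nesting depth stays at most $i$. This proves the claim.

So we have expressions for $s_j$ and $-s_j$ for every $j$. Use them for the positive and negative literal of the $j$-th variable. Let $F$ be the minimum over the clauses of the maximum over their literals.

If $F(x,-x)>0$, then setting the $j$-th variable to true exactly when $s_j>0$ satisfies $\varphi$. Conversely, given a satisfying assignment, put $s_\nu=\pm1$ and $s_j=\pm(s_{j+1}+2^{\nu-j})$, with signs according to the assignment. By downward induction, $1\le|s_j|\le2^{\nu-j+1}-1$, and the recurrence for the $s_j$ holds. So $x=s_1$ gives $F(x,-x)\ge1$. Every occurrence of a variable has a value $\pm s_j$. ∎

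### 6.2 From Expressions to Networks

The *level* of a rooted restricted network is the maximum of $|S|+\min(1,d(\mathrm{root},S))$ over all solutions $S$. Allowing more points cannot decrease it. Our roots are always allowed points. So the signature $(k,y)$ at the root has $y<1$, and the level is $k+y$.

We need two facts, both obtained by placing points greedily along a path.

- **(L1)** Consider a single edge of length $\ell\ge1$, rooted at one end. If the points at distance less than $\pi\in[0,1]$ from the other end are forbidden, its level is $1-\pi+\ell$.
- **(L2)** Appending an unrestricted edge of length $\ell$ at the root, and moving the root to its new end, increases the level by $\ell$. (First apply (S2).)

To *join* two rooted networks means to identify their roots. Its effect is given by (S3).

Let $X=1/200$. The *capped value* $\bar F$ of an expression is obtained by replacing the value $t$ of every occurrence of a variable by $\min(t,X)$. This includes the occurrences inside compositions. The function $\bar F$ is nondecreasing and satisfies $\bar F\le F$. By induction on $F$,
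$$\min(\xi_1,\xi_2,X)-\|F\|\le\bar F(\xi_1,\xi_2)\le X+\|F\|.\tag{1}$$

Our networks have some pendant edges marked as *$u$-inputs* or *$v$-inputs*. To *feed* $(\xi_1,\xi_2)$ means to forbid, on every $u$-input, the points at distance less than $\frac35-\xi_1$ from its leaf, and to do the same with $\xi_2$ on the $v$-inputs. Feeding $(\frac35,\frac35)$ forbids nothing.

**Lemma 6.2.** *For every expression $F$ with $\|F\|\le X$, one can construct in polynomial time a rational $c_F$ and a rooted network $A_F$ with the following properties.*

- *It has $O(|F|)$ edges, all lengths lie in $[1,2)$, and its graph is in $\mathcal D_{2,\mathrm{nest}(F)}$.*
- *Its inputs are pairwise vertex-disjoint, and the root is not a leaf of an input.*
- *For all $\xi_1,\xi_2\in[\|F\|-2X,\frac35]$, feeding $(\xi_1,\xi_2)$ yields the level $c_F+\bar F(\xi_1,\xi_2)$.*

*Proof.* We use induction on $F$. By (1), the capped values in the lemma lie in $[-2X,2X]$. By (L2), appending one edge with a length in $[1,2)$ gives $c_F$ any desired fractional part. We call this *tuning*.

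*Variable.* Join an input edge of length $1.15-X$ with an unrestricted edge of length $1.55$. When the input is fed $\xi$, their levels are $1.55+(\xi-X)$ and $2.55$, by (L1). Here $\xi-X\in[-0.015,0.595]$. Rule (S3) gives three cases.

- If $\xi\le X$, the clearances sum to more than $1$, and the level is $3.55+\xi-X$.
- If $0<\xi-X<0.45$, the clearances again sum to more than $1$, and the level is $3.55$.
- If $\xi-X\ge0.45$, the input edge has count $2$ and clearance at most $0.145$. The clearances sum to less than $1$, and the level is $2+2-1+0.55=3.55$.

So the level is always $3.55-X+\min(\xi,X)$.

*Adding a constant.* Take $A_{F+c}=A_F$ and $c_{F+c}=c_F-c$.

*Minimum and maximum.* For the minimum, tune both networks to fractional part $\frac34$ and join them. The clearances sum to more than $1$, so (S3) selects the smaller one. For the maximum, tune both to $\frac14$ and join them. The clearances sum to less than $1$, so (S3) selects the larger one. In both cases the count does not depend on $\xi_1,\xi_2$.

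*Composition.* Consider $F\circ(E_1,E_2)$. Tune $A_{E_1}$ and $A_{E_2}$ to fractional part $\frac25$, and call their roots $o_1$ and $o_2$. Identify $o_1$ with the leaves of all $u$-inputs of $A_F$, and $o_2$ with the leaves of all its $v$-inputs. The new root is that of $A_F$, and the new inputs are those of $A_{E_1}$ and $A_{E_2}$.

The graph is simple because the inputs of $A_F$ are disjoint. Any new block with a cycle becomes a subgraph of $A_F$ after deleting $o_1$ and $o_2$. So the graph lies in the required class.

Let $\eta_i=\bar E_i(\xi_1,\xi_2)$. By (1), $\eta_i\in[\|F\|-2X,2X]$. By (S2), we may replace the tuned $A_{E_i}$ by a pendant of length $\frac25+\eta_i$ at $o_i$. This changes the level by a constant that does not depend on $\xi_1,\xi_2$.

Suppose a solution contains both pendant points. Then its other points have distance at least $\frac35-\eta_i>\frac12$ from $o_i$, so paths through $o_i$ impose no further condition on them. These points can therefore form any solution of $A_F$ fed with $(\eta_1,\eta_2)$, and nothing else. The root has distance at least $1$ from $o_1$ and $o_2$, so the clearance is also unaffected. The best such solution attains
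$$2+c_F+\bar F(\eta_1,\eta_2)\ge2+c_F-2X.$$

Any other solution consists of at most one pendant point and a solution of the unrestricted $A_F$. It attains at most $1+c_F+\bar F(\frac35,\frac35)\le1+c_F+2X$, which is smaller. So the level is a constant plus $\bar F(\eta_1,\eta_2)$, as required. ∎

### 6.3 The Reduction

**Lemma 6.3.** *A CNF formula $\varphi$ with $\nu\le K_1\cdots K_h$ variables can be transformed into an equivalent instance of Dispersion on a graph in $\mathcal D_{2,h}$, with $\delta=1$ and lengths in $[1,2)$. The running time is $2^{O(K_1+\dots+K_h)}|\varphi|^{O(1)}$.*

*Proof. Construction:* Take $F$ from Lemma 6.1 and multiply all its constants by $\gamma=X/(2^\nu|F|)$. Then $\|F\|\le X$. If $\varphi$ is unsatisfiable, then $F(x,-x)\le0$ for all $x$. If $\varphi$ is satisfiable, then $\bar F(x,-x)\ge\gamma$ for some $x\in[-X,X]$, because no cap is active in that evaluation.

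Build $A_F$ and tune it so that $K=c_F+\gamma$ is an integer. Its level is then $K+\bar F-\gamma$. So a solution of $A_F$ has at most $K$ points, and $K$ points are possible exactly if $\bar F\ge\gamma$.

Identify the leaves of all $u$-inputs into one vertex $o_1$, and the leaves of all $v$-inputs into one vertex $o_2$. Add a *link* edge $o_1o_2$ of length $\frac95$, and set the budget to $K+2$. Deleting $o_1$ and $o_2$ leaves a subgraph of $A_F$, so the graph is in $\mathcal D_{2,h}$.

($\Rightarrow$) Let $x\in[-X,X]$ satisfy $\bar F(x,-x)\ge\gamma$. Place two points on the link, at distance $\frac25+x$ from $o_1$ and at distance $\frac25-x$ from $o_2$. They are at distance $1$ from each other. Add $K$ points that form a solution of $A_F$ fed with $(x,-x)$. These keep distance at least $\frac35-x$ from $o_1$ and $\frac35+x$ from $o_2$. Both bounds exceed $\frac12$, so the whole set is $1$-dispersed.

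($\Leftarrow$) Consider a $1$-dispersed set of $K+2$ points. The closed link holds at most two of them, and the rest form a solution of the unrestricted $A_F$. So there are exactly two points on the link and $K$ other points.

Let the point on the link nearest to $o_i$ have distance $\frac25+x_i$ from $o_i$ along the link. Then $x_1+x_2\le0$ and $x_i\le\frac25$. The other $K$ points have distance at least $\frac35-x_i$ from $o_i$. They therefore form a solution of $A_F$ fed with $\xi_i=\max(x_i,-X)$. Hence $\bar F(\xi_1,\xi_2)\ge\gamma$.

Let $x=\min(\xi_1,X)$. We claim that $\min(\xi_2,X)\le-x$. This is clear if $\xi_1=-X$. Otherwise $x\le x_1\le-x_2$ and $x\le X$, which gives $\xi_2\le-x$. Since $\bar F$ depends only on its capped arguments,
$$F(x,-x)\ge\bar F(x,-x)\ge\bar F(\xi_1,\xi_2)\ge\gamma>0.$$
So $\varphi$ is satisfiable. ∎

*Proof of Theorem 1.4.* By Corollary 3.3 it suffices to consider Dispersion.

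Given a 3-CNF formula with $\nu$ variables, apply Lemma 6.3 with $K_1=\dots=K_h=\lceil\nu^{1/h}\rceil$. This takes time $2^{O(\nu^{1/h})}$, which also bounds $n$ and $L$. An algorithm with running time $n^{O(\log^{h-1-\varepsilon}n)}L^{O(1)}$ would then solve 3-SAT in time $2^{O(\nu^{1-\varepsilon/h})}$, contradicting SH.

For the second claim, consider an instance of $k$-Clique on $m\ge2$ vertices. Encode each of the $k$ clique vertices by $\lceil\log_2m\rceil$ Boolean variables. Add one clause for each invalid code, and one for each pair of codes of equal or nonadjacent vertices in two different positions. The formula has size polynomial in $m$ and $k$. Lemma 6.3 with $K_1=\lceil\log_2m\rceil$ and $K_2=k$ produces an equivalent instance on $\mathcal D_{2,2}$ in time $2^{O(k)}m^{O(1)}$. A polynomial-time algorithm on $\mathcal D_{2,2}$ would thus make $k$-Clique fixed-parameter tractable, and hence FPT = W[1]. ∎

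## References

1. B. Ben-Moshe, B. Bhattacharya, Q. Shi, and A. Tamir. Efficient algorithms for center problems in cactus networks. *Theor. Comput. Sci.* 378(3), 2007.
2. R. P. Brent. The parallel evaluation of general arithmetic expressions. *J. ACM* 21(2), 1974.
3. R. Chandrasekaran and A. Daughety. Location on tree networks: $p$-centre and $n$-dispersion problems. *Math. Oper. Res.* 6(1), 1981.
4. Ö. Y. Diner, A. C. Giannopoulou, G. Stamoulis, and D. M. Thilikos. Block elimination distance. arXiv:2103.01872, 2021.
5. G. N. Frederickson and D. B. Johnson. Finding $k$th paths and $p$-centers by generating and searching good data structures. *J. Algorithms* 4(1), 1983.
6. D. Granot and D. Skorin-Kapov. On some optimization problems on $k$-trees and partial $k$-trees. *Discret. Appl. Math.* 48(2), 1994.
7. A. Grigoriev, T. A. Hartmann, S. Lendl, and G. J. Woeginger. Dispersing obnoxious facilities on a graph. *Algorithmica* 83(6), 2021.
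8. Y. Gurevich, L. Stockmeyer, and U. Vishkin. Solving NP-hard problems on graphs that are almost trees and an application to facility location problems. *J. ACM* 31(3), 1984.
9. D. Gusfield. *Sensitivity analysis for combinatorial optimization.* PhD thesis, UC Berkeley, 1980.
10. T. A. Hartmann and S. Lendl. Dispersing obnoxious facilities on graphs by rounding distances. *MFCS*, 2022.
11. T. A. Hartmann, S. Lendl, and G. J. Woeginger. Continuous facility location on graphs. *Math. Program.* 192(1), 2022.
12. T. A. Hartmann and D. Marx. Independence and domination on bounded-treewidth graphs: Integer, rational, and irrational distances. *STACS*, 2025. Full version arXiv:2606.04572.
13. J. Hopcroft, D. Joseph, and S. Whitesides. On the movement of robot arms in 2-dimensional bounded regions. *SIAM J. Comput.* 14(2), 1985.
14. T. Huynh, G. Joret, P. Micek, M. T. Seweryn, and P. Wollan. Excluding a ladder. *Combinatorica* 42, 2022. arXiv:2002.00496.
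15. N. Megiddo. Applying parallel computation algorithms in the design of serial algorithms. *J. ACM* 30(4), 1983.
16. N. Megiddo and A. Tamir. New results on the complexity of $p$-center problems. *SIAM J. Comput.* 12(4), 1983.
17. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
18. K. Mulmuley. Lower bounds in a parallel model without bit operations. *SIAM J. Comput.* 28(4), 1999.
19. D. R. Shier. A min-max theorem for $p$-center problems on a tree. *Transportation Science* 11(3), 1977.
20. R. E. Stearns and H. B. Hunt III. Power indices and easier hard problems. *Math. Systems Theory* 23, 1990.
21. A. Tamir. On the solution value of the continuous $p$-center location problem on a graph. *Math. Oper. Res.* 12(2), 1987.
22. M. Telgarsky. Benefits of depth in neural networks. *COLT*, 2016.
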